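\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tc}{T_{\mathrm{convex}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem \ref{ThmTransfer}}
\newtheorem*{thmB}{Theorem \ref{ThmGeneral}}
\newtheorem*{thmC}{Theorem \ref{ThmStrict}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
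\theoremstyle{remark}
\newtheorem*{examples}{Examples}
\newtheorem*{question}{Question}

\title{Stably Embedded Submodels of $T$-Convex Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Marker--Steinhorn theorem for o-minimal fields with a $T$-convex valuation. If $T$ is power bounded, it is a transfer principle: a model is stably embedded in an elementary extension exactly when the same holds for its residue field and value group, and the extension defines no nest of balls with empty intersection. For arbitrary $T$, exponential or not, we show that externally definable sets which create no new families of subsets of the line are definable. For instance, all types over the Hahn field $\RR((\RR))$ with restricted analytic functions are definable. We deduce that spaces of definable types in power bounded $T$-convex fields are strict pro-definable. For pure real closed valued fields, the transfer principle and this consequence are due to Cubides and Ye and to Cubides, Hils and Ye.
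\end{abstract}

\tableofcontents

\section*{Introduction}

A model is \emph{stably embedded} in an elementary extension if every set definable in the extension has a definable trace on the model. Equivalently, all types over the model realised in the extension are definable. For o-minimal theories, Marker and Steinhorn \cite{MS} showed that this can be read off the order. For valued fields, the answer is a transfer principle: the residue field and the value group must be stably embedded, and the extension must be separated. It was found by Cubides and Delon \cite{CD} for algebraically closed valued fields and by Cubides and Ye \cite{CY} for real closed and $p$-adically closed ones. Touchard \cite{Tou} extended it to a wide class of Henselian fields, which contains all those of equicharacteristic $0$. Results of this kind allow one to treat spaces of definable types as geometric objects in the manner of Hrushovski and Loeser \cite{HL}; see \cite{CY,CHY}.

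All these transfer principles rest on linear algebra. By quantifier elimination, field parameters from the large model occur only as coefficients of polynomials, and these coefficients can be expanded in a valuation independent basis. There is no such expansion for a function which is not algebraic. The same tool underlies the work of Ealy, Haskell and Ma\v{r}\'ikov\'a \cite{EHM} on types over maximal real closed valued fields, where the power bounded $T$-convex case is left for future work.

In this paper we determine the stably embedded submodels of $T$-convex valued fields. Let $T$ be a complete o-minimal theory extending that of real closed fields, and let $\Tc$ be the theory of its models with a proper $T$-convex valuation ring \cite{DL}. For models $\cK\preceq\cL$ of $\Tc$, let $\cK_{\cL}$ be the expansion of $\cK$ by the traces of all $\cL$-definable sets. We call $\cL/\cK$ \emph{$T$-separated} if every nest of closed balls of $K$ definable in $\cK_{\cL}$ has non-empty intersection. This is automatic when $\cK$ is spherically complete.

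\begin{thmA}
Assume that $T$ is power bounded, and let $\cK\preceq\cL$ be models of $\Tc$. The following are equivalent:
\begin{enumerate}
\item $\cK$ is stably embedded in $\cL$;
\item $\cK$ is uniformly stably embedded in $\cL$;
\item $\cL/\cK$ is $T$-separated, $k_K$ is stably embedded in $k_L$, and $\Gamma_K$ is stably embedded in $\Gamma_L$.
\end{enumerate}
\end{thmA}

No analyticity or quasi-analyticity is assumed. If $T$ is not power bounded, it defines an exponential, and $\Tc$ has no spherically complete model \cite{Kap}. Our second theorem covers this case too. It says that the only obstruction to stable embeddedness lies on the line.

\begin{thmB}
Let $T$ be arbitrary, let $\cK\models\Tc$, and let $\cK'$ be an expansion of $\cK$ by externally definable sets. Suppose that every $\cK'$-definable family of subsets of $K$ is contained in a $\cK$-definable family. Then every $\cK'$-definable subset of every $K^n$ is $\cK$-definable. In particular, $\cK$ is stably embedded in $\cL$ if and only if $\cK_{\cL}$ satisfies this hypothesis.
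\end{thmB}

The transfer principle has the following consequence, which was proved in \cite{CY,CHY} when $T$ is the theory of real closed fields.

\begin{thmC}
Assume that $T$ is power bounded. Then the stably embedded pairs of models of $\Tc$ form an elementary class, definable types are uniformly definable, and the space of definable types on any definable subset of $K^m$ is strict pro-definable.
\end{thmC}

The first two theorems come from one continuation principle, Proposition \ref{PropContinuation}. The honest definitions of Chernikov and Simon \cite{CS} show that an external family of definable sets is definable on closed intervals approaching a cut. The difficulty is to pass to the limit. We use that no external relation can match the two sides of the cut determined by the valuation ring. As a result, o-minimal conditions satisfied along one side spill over to the other. Moreover, a limit in two parameters, one on each side, is already attained when one of them is fixed.

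Some ingredients have earlier sources. The reduction to initial segments of definable linear orders is familiar from proofs of the Marker--Steinhorn theorem, see \cite{Wal}. The link between that theorem and $T$-convex rings is studied in \cite{vdD,Tre}. Asymmetric cuts are used to intersect nested intervals in \cite{She04}. Our definition of $T$-separatedness is suggested by the proof in \cite{Tou} that separatedness is necessary, which passes through definable spherical completeness.

Section \ref{SecPrelim} collects the facts we quote and the basic properties of definable cuts. In Section \ref{SecMain} we prove the continuation principle (Subsection \ref{SubCont}), then treat power bounded theories (Subsection \ref{SubPower}) and arbitrary ones (Subsection \ref{SubGeneral}). Pairs and spaces of types are discussed in Subsection \ref{SubPairs}.

\section{Preliminaries}\label{SecPrelim}

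Definable means definable with parameters. Letters $K,L,N$ denote models of $T$, and $K\langle a\rangle$ is the definable closure of $K\cup\{a\}$ in the sense of $T$. Models of $\Tc$ are written $\cK=(K,\cO)$. The maximal ideal is $\fm$, the residue field is $k=k_K$, the value group is $\Gamma=\Gamma_K$, and the valuation is $v$. A set is \emph{$T$-definable} if it is definable without the valuation.

\subsection{Stable embeddedness}

A stably embedded model is \emph{uniformly} stably embedded if, for each $\varphi(x,y)$, the traces of the sets $\varphi(x,a)$ are all defined by instances of one formula.

A \emph{cut} is an initial segment. It is \emph{rational} if it is empty, is the whole line, or has a supremum. Otherwise it is \emph{irrational}. We identify a convex subgroup with the cut it generates.

\begin{fact}[\cite{MS}]\label{FactMS}
An o-minimal structure is stably embedded in an elementary extension if and only if the extension realises none of its irrational cuts.
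\end{fact}

\begin{remark}\label{RemFixed}
On a small interval around an irrational cut, a function definable in an o-minimal structure is constant or is a monotone homeomorphism onto an interval. In the second case it maps the cut to an irrational cut. A decreasing function $f$ cannot map an irrational cut to itself, since the cut would then be defined on that interval by $f(x)>x$.
\end{remark}

A subset of $K^n$ is \emph{external} if it is the trace of a $T$-definable set of some $N\succeq K$.

\begin{fact}\label{FactExternal}
\begin{enumerate}
\item External sets are closed under Boolean operations and projections \cite{BP,She09}.
\item If $X$ is external, there is a $T$-definable family of sets such that every finite $F\subseteq X$ satisfies $F\subseteq D\subseteq X$ for some member $D$ of the family \cite{CS}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{LemFunctions}
Let $R$ be o-minimal, $U\subseteq R$, and $\lambda:U\to R$ any function. Suppose there is a definable function $f(x,u)$ such that on each finite subset of $U$, $\lambda$ agrees with some $f(x,\cdot)$. Then there are definable functions $c_1,\dots,c_r$ with $\lambda(u)\in\{c_1(u),\dots,c_r(u)\}$ for all $u\in U$.
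\end{lemma}

\begin{proof}
There is a tuple $b$ in an elementary extension with $f(b,u)=\lambda(u)$ for all $u\in U$. Changing $f$, we may assume that $b$ is $\dcl$-independent over $R$. Then the fibre of $f(\cdot,u)$ over $\lambda(u)$ has non-empty interior. The number of values with such a fibre is finite and bounded independently of $u$. Enumerate them in increasing order.
\end{proof}

\subsection{$T$-convex valued fields}

A convex subring is \emph{$T$-convex} if it is closed under all continuous functions $K\to K$ which are $\emptyset$-definable in $T$.

\begin{fact}[\cite{DL,vdD}]\label{FactConvex}
\begin{enumerate}
\item $\Tc$ is complete and weakly o-minimal, and it eliminates quantifiers relative to $T$.
\item After naming an element above $\cO$, it has definable Skolem functions. Every $\cK$-definable function is $T$-definable on each piece of a finite $\cK$-definable partition.
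\item The residue field is naturally a model of $T$, and the $\cK$-definable subsets of $k^n$ are definable in this model.
\item If $T$ is power bounded, the $\cK$-definable subsets of $\Gamma^n$ are definable in $\Gamma$, viewed as an ordered vector space over the field of exponents. Moreover, $\cK$-definable maps $k\to\Gamma$ and $\Gamma\to k$ have finite image.
\end{enumerate}
\end{fact}

If $w$ realises the cut $\cO$, a $T$-formula over $K$ holds of $w$ exactly when it holds of all large elements of $\cO$. Together with (1), this shows that the $\cK$-definable sets are precisely the traces of the $T$-definable sets of $K\langle w\rangle$. In particular, sets externally definable in the sense of $\Tc$ are external.

\begin{lemma}\label{LemRings}
Let $V$ be a proper $T$-convex subring of $N\models T$.
\begin{enumerate}
\item If $V'\supsetneq V$ is another one, no $T$-definable function maps the cut $V'$ to the cut $V$.
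\item If a $T$-definable function $f$ maps all large elements of $V$ into $V$, then $f\leq g$ on an interval around the cut $V$, for some function $g$ which is $\emptyset$-definable in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $V$ is definable in $(N,V')$. Its image is then a definable proper convex subring of the residue field, which is o-minimal.

(2) Bounds of this kind go back to \cite{vdD}. Let $t$ realise the cut $V$, and let $V'$ be the convex hull of $\dcl(t)$ in $N\langle t\rangle$. It is $T$-convex and contains $V$. Every $\emptyset$-definable $g$ is continuous beyond some $\emptyset$-definable point, so it maps the large elements of $V$ into $V$. Hence $|g(t)|<y$ for all $y\in N$ above $V$. Thus $V'\cap N=V$, and $(N,V)\preceq(N\langle t\rangle,V')$. It follows that $f(t)\in V'$, so $f(t)\leq g(t)$ for some $\emptyset$-definable $g$.
\end{proof}

\subsection{Ends}

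\begin{definition}
An \emph{end} is a non-empty cut without a maximum. A \emph{tail} of an end is a non-empty final segment of it, and ``for large $s\in S$'' means on a tail of $S$. Two ends of $K$ are \emph{equivalent} if a $T$-definable increasing function maps a tail of one onto a tail of the other. The \emph{standard} ends are $K$, $\cO$ and $\fm$.
\end{definition}

Rational ends are equivalent to $K$. By quantifier elimination, an irrational $\cK$-definable cut $C$ is the image of the cut $\cO$ under a $T$-definable function. Since $1/x$ maps the cut $\cO$ to the cut $\fm$, one of the ends $C$ and $-(K\setminus C)$ is equivalent to $\cO$ and the other to $\fm$. So every $\cK$-definable end is equivalent to a standard one.

A \emph{modulus} is an increasing bijection $\Lambda$ of $(0,\infty)$, $\emptyset$-definable in $T$, with $\Lambda(s)\geq s$ for all $s$. We write $\Lambda^j s$ for the $j$-th iterate at $s$. Moduli are closed under composition and under $\Lambda\mapsto\Lambda^*$, where $\Lambda^*(s)=1/\Lambda^{-1}(1/s)$. They preserve $\cO^{>0}$ by $T$-convexity. Applying this to $\Lambda^*$ shows that they also preserve $\fm^{>0}$.

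\begin{lemma}\label{LemOrth}
Let $S,S'$ be standard ends and let $R\subseteq S\times S'$ be external. Suppose that for each large $s\in S$, $R(s,t)$ holds for all large $t\in S'$.
\begin{enumerate}
\item If $S\neq S'$, then $R$ contains the product of a tail of $S$ and a tail of $S'$.
\item If $S=S'\neq K$, there is a modulus $\Lambda$ such that $R(s,\Lambda s)$ holds for all large $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the trace of a set definable in $N\succeq K$, where $N$ realises the cuts $\cO$ and $K$. Let $V_0$ and $V_2$ be the convex hulls of $\cO$ and $K$ in $N$, and put
\[V_1=\{x\in N : |x|<z \text{ for all } z\in K \text{ above } \cO\}.\]
Then $V_0\subsetneq V_1\subsetneq V_2$ are proper $T$-convex subrings. Write $S_N$ for the cut of $N$ generated by $S$. Thus $\cO_N=V_0$ and $K_N=V_2$, while $1/x$ maps $\fm_N$ to $V_1$.

By cell decomposition, over an interval around the cut $S_N$ our set is a union of graphs of continuous monotone functions and of bands between them. Each of these functions $f$ either satisfies $f(s)>S'$ for all large $s\in S$, or satisfies $f(s)\in S'_N$ for all large $s\in S$. Call $f$ \emph{low} in the second case. By hypothesis, the band just above all low functions belongs to our set. So it suffices to bound each low function on a tail of $S$, by an element of $S'$ in (1) and by a modulus in (2).

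A low function $f$ which is not bounded by an element of $S'$ on a tail is increasing, and maps the cut $S_N$ to the cut $S'_N$. If $S\neq S'$, this contradicts Lemma \ref{LemRings}(1). If $S=S'=\cO$, Lemma \ref{LemRings}(2) bounds $f$ by a modulus. If $S=S'=\fm$, it bounds $1/f^{-1}(1/z)$ by a modulus $\Lambda$ around the cut $V_1$, and then $f\leq\Lambda^*$ around $\fm_N$.
\end{proof}

In particular, distinct standard ends are not equivalent.

\section{Stably embedded submodels}\label{SecMain}

\subsection{Continuation along an end}\label{SubCont}

In this subsection $T$ is arbitrary, and $\cK'$ is an expansion of $\cK\models\Tc$ by external sets. We assume that $\cK'$ is \emph{$|T|^+$-compact}: it realises every consistent set of at most $|T|$ formulas. We fix a $|K|^+$-saturated $\KK\succeq\cK'$.

By Fact \ref{FactExternal}, all $\cK'$-definable sets are external. So the number of convex components is bounded in each $\cK'$-definable family of subsets of $K$. In particular, if finitely many $\cK'$-definable sets cover a tail of an end, one of them contains a tail.

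A family of sets is \emph{admissible} if the family is $\cK'$-definable and each member is $\cK$-definable. By $|T|^+$-compactness, the members of an admissible family all belong to one $\cK$-definable family. We consider the following property of $\cK'$.

\begin{itemize}
\item[(Cof)] Let $S$ and $C$ be $\cK'$-definable ends. Suppose $C$ is the union of an increasing admissible family of cuts $(C_s)_{s\in S}$, each of which is bounded in $C$. Then $S$ and $C$ are equivalent.
\end{itemize}

\begin{proposition}\label{PropContinuation}
Assume \textup{(Cof)}. Let $S$ be a $\cK'$-definable end. Then every admissible family $(X_u)_{u\in S}$ of subsets of $K^n$ agrees on a tail of $S$ with a $\cK$-definable family.
\end{proposition}

\subsubsection{Local sections}

\begin{lemma}\label{LemLocal}
Let $\Theta\subseteq K\times K^l$ be $\cK'$-definable. Let $S$ be an end, not necessarily definable, with $\Theta_u\neq\emptyset$ for large $u\in S$. Then there are a $T$-definable function $\theta(x,u)$ and $\alpha\in S$ such that
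\[Z_s=\{x : \theta(x,u)\in\Theta_u \text{ for all } u\in[\alpha,s]\}\]
is non-empty for every $s\in S$.
\end{lemma}

\begin{proof}
Let $(D_x)$ be the family given by Fact \ref{FactExternal}(2) for $\Theta$. By definable choice, take $\theta(x,u)$ in the fibre of $D_x$ over $u$ whenever this fibre is non-empty. Let $r$ bound the number of convex components of the projection of $D_x$ to $K$.

If no $\alpha$ works, we find large $u_0<\dots<u_r$ in $S$ such that no $\theta(x,\cdot)$ is a section of $\Theta$ on any $[u_i,u_{i+1}]$. Choose $D_x\subseteq\Theta$ whose projection contains all the $u_i$. Two consecutive ones lie in the same component, a contradiction.
\end{proof}

Let $(X_u)$ be admissible, and choose a formula $\psi$ of $\cK$ whose instances include all the $X_u$. Its \emph{family of parameters} is $\Theta_u=\{\theta : X_u=\psi(K,\theta)\}$, which is again admissible. Applying the lemma to it, we see that for some $\alpha$, each restriction $(X_u)_{u\in[\alpha,s]}$ with $s\in S$ is a $\cK$-definable family.

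\subsubsection{Chains}

\begin{lemma}\label{LemLimit}
Let $(U_p)$ be a $\cK'$-definable family of non-empty subsets of $K$, linearly ordered by inclusion, with empty intersection. Let $c\in\bigcap_p U_p(\KK)$. After possibly changing the sign of $c$ and of the $U_p$, the following hold.
\begin{enumerate}
\item $C=\{y\in K: y<c\}$ is a $\cK'$-definable end, $c\in C(\KK)$, and every $U_p$ contains a tail of $C$.
\item For some interval $J$, the cuts $C_p=\{y : y<U_p\cap J\}$ are bounded in $C$ and have union $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
No element of $\bigcap_pU_p(\KK)$ lies in $K$. These elements realise only finitely many cuts of $K$: any finitely many points of $K$ separating such cuts are omitted by some $U_p$, and the number of components of $U_p$ is bounded. Choose an interval $J$ of $K$ which isolates the cut of $c$ among them. By saturation of $\KK$ we have $C=\bigcup_pC_p$, so $C$ is $\cK'$-definable.

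Changing signs, we may assume that $c\in C(\KK)$. Then $C$ is an end, and a $\cK'$-definable set contains $c$ exactly when it contains a tail of $C$. This applies to $U_p\cap J$, so $C_p$ is bounded in $C$.
\end{proof}

We call $C$ \emph{the end of $c$}; it depends only on $c$. A \emph{chain over $S$} is a decreasing admissible family of non-empty sets, indexed by a tail of a $\cK'$-definable end $S$. For the rest of this subsection we assume (Cof). Lemma \ref{LemLimit} then gives:

\begin{itemize}
\item[$(*)$] If a chain $(Z_s)$ over $S$ of subsets of $K$ has empty intersection, the end of every $c\in\bigcap_sZ_s(\KK)$ is equivalent to $S$.
\end{itemize}

\begin{lemma}\label{LemMinimal}
Let $(Z_s)$ be a chain over $S$ in $K^m$. There is a $T$-definable set $Y$ meeting every $Z_s$ such that, for all $b\in\bigcap_s(Z_s\cap Y)(\KK)$, every element of $K\langle b\rangle\setminus K$ has an end equivalent to $S$.
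\end{lemma}

\begin{proof}
Take $Y$ of least dimension $d$ among the $T$-definable sets meeting every $Z_s$. Let $f$ be $T$-definable with $f(b)\notin K$. Remove from $Y$ the finitely many fibres of $f|_Y$ of dimension $d$. The resulting set $Y'$ still contains $b$. By minimality of $d$, no fibre of $f|_{Y'}$ meets every $Z_s$. So $(*)$ applies to the chain $f(Z_s\cap Y')$.
\end{proof}

\begin{lemma}\label{LemNested}
Let $S$ be an irrational $\cK'$-definable end.
\begin{enumerate}
\item Let $(W^0_s),\dots,(W^m_s)$ be chains over $S$ in $K^m$. Suppose that for all $j<m$ and all $s$ there is a $T$-definable $D$ with $W^j_s\subseteq D\subseteq W^{j+1}_s$. Then $\bigcap_sW^m_s\neq\emptyset$.
\item If $S$ is not $\cK$-definable, every chain over $S$ has non-empty intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $m$, the case $m=0$ being trivial. Let $\mathrm{pr}$ be the first projection. It suffices to find $y\in\bigcap_s\mathrm{pr}(W^1_s)$, for then the induction hypothesis applies to the fibres of $W^1,\dots,W^m$ over $y$.

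Suppose there is no such $y$, and take $c\in\bigcap_s\mathrm{pr}(W^0_s)(\KK)$. By $(*)$ its end is equivalent to $S$. So the cut $C$ of $c$ is irrational and $\cK'$-definable. Let $c'\in\KK$ realise the same cut, with exactly one of $c,c'$ in $C(\KK)$. Then $c$ and $c'$ lie in the same $T$-definable sets, so $c'\in\bigcap_s\mathrm{pr}(W^1_s)(\KK)$. By $(*)$ again, both $C$ and $-(K\setminus C)$ are equivalent to $S$. This gives a decreasing $T$-definable function mapping the cut $C$ to itself, against Remark \ref{RemFixed}.

(2) Repeat the argument with all the $W^j$ equal to the given chain. Now $C$ is not $\cK$-definable, so $c$ and $c'$ lie in the same $\cK$-definable sets.
\end{proof}

\subsubsection{Limits in two parameters}

The next lemma is the core of the proof. Its data are as follows. We have $\{S,S'\}=\{\cO,\fm\}$, positive elements $\alpha\in S$ and $\tau\in S'$, a modulus $\Lambda$, and a $T$-definable function $h(x,u,t)$ which is increasing in $t$, where $x$ ranges over $K^m$. The letter $s$ ranges over $S\cap[\alpha,\infty)$ and $t$ over $S'\cap[\tau,\infty)$. For $j\in\mathbb{N}$, let $D^j(q,s,t)$ be the set of $x$ such that
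\[h(x,u,t')\leq h(q,u,\Lambda^jt')\quad\text{and}\quad h(q,u,t')\leq h(x,u,\Lambda^jt')\qquad\text{for all }u\in[\alpha,s],\ t'\in[\tau,t].\]
These sets form a $T$-definable family for each $j$. They increase with $j$ and decrease with $s$ and $t$, and the relation $x\in D^j(q,s,t)$ is symmetric in $x$ and $q$. If $t^+\geq\Lambda^{i+j}t$, then
\begin{equation}\label{EqTriangle}
q\in D^i(q',s,t^+)\ \Longrightarrow\ D^j(q,s,t^+)\subseteq D^{i+j}(q',s,t).
\end{equation}

\begin{lemma}\label{LemGlue}
Let $(Q_s)$ be a chain over $S$ such that $Q_s\subseteq D^1(q,s,t)$ for all $s,t$ and all $q\in Q_s$. Let $w$ realise the cut $\cO$, and put $A=K\langle w\rangle$. Then there are $a\in A^m$ and $j\in\mathbb{N}$ such that $a\in D^j(q,s,t)(A)$ for all $s,t$ and all $q\in Q_s$.
\end{lemma}

\begin{proof}
A \emph{triple} will mean some $(q,s,t)$ in $K$ with $q\in Q_s$. By \eqref{EqTriangle}, if $s_0\leq s$, $q_0\in Q_{s_0}$ and $q\in Q_s$, then
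\begin{equation}\label{EqRow}
D^j(q,s,\Lambda^{j+1}t)\subseteq D^{j+1}(q_0,s_0,t).
\end{equation}

\emph{Step 1: for each $t$ there is $x_t\in K^m$ lying in $D^{m+1}(q,s,t)$ for all $s$ and all $q\in Q_s$.}
For $j\leq m+1$, put $t_j=\Lambda^{(m+1)(m+1-j)}t$ and $W^j_s=\bigcup_{q\in Q_s}D^j(q,s,t_j)$. These are chains over $S$. For $j\leq m$ and any $q\in Q_s$, \eqref{EqRow} gives
\[W^j_s\subseteq D^{j+1}(q,s,t_{j+1})\subseteq W^{j+1}_s.\]
By Lemma \ref{LemNested}(1) there is a point $x_t\in\bigcap_sW^m_s$, and it is as required.

\emph{Step 2: choosing the coordinates one at a time.}
Call $a\in A^i$ \emph{$j$-good} if for every triple it extends to a point of $D^j(q,s,t)(A)$. The empty tuple is $0$-good. Let $a\in A^i$ be $j$-good with $i<m$, and put $\mu=j+2m+3$. It suffices to find $y\in A$ such that $(a,y)$ is $\mu$-good. Suppose there is none.

For $T$-definable $D$, let $D[a]$ be the $A$-definable set of all $y$ such that $(a,y)$ extends to a point of $D$. By \eqref{EqRow}, the sets $D^{j+1}(q,s,t)[a]$ have the finite intersection property. Let $c$ lie in all of them, in an elementary extension of $A$. Then $c\notin A$. When $c\in D[a]$, let $\ell(D)\in A\cup\{-\infty\}$ be the left endpoint of the component of $D[a]$ containing $c$.

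Every $y\in A$ is omitted by some $D^\mu(q,s,t)[a]$. So the elements $\ell(D^\mu(q,s,t))$ are cofinal in $A^{<c}=\{y\in A: y<c\}$. In Steps 3 and 4 we assume that $A^{<c}$ is an end.

\emph{Step 3: one row or one column is cofinal in $A^{<c}$.}
\emph{Row $s$} consists of the $\ell(D^\mu(q,s_0,t_0))$ for all triples with $s_0\leq s$. \emph{Column $t$} consists of those with $t_0\leq t$. Let $R(s,t)$ say that some member of column $t$ is an upper bound for row $s$. Two such endpoints are compared by a $T$-formula with parameters $a,c$, so $R$ is external by Fact \ref{FactExternal}(1).

Suppose that all rows and columns are bounded in $A^{<c}$. Then for each $s$, $R(s,t)$ holds for large $t$. For each $t$, it fails for large $s$. This contradicts Lemma \ref{LemOrth}(1).

\emph{Step 4: the cut of $c$ is the image of $\cO_A$ or $\fm_A$ under an increasing $A$-definable function.}
Here $\cO_A$ and $\fm_A$ are the cuts of $A$ generated by $\cO$ and $\fm$; both are irrational.

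If row $s$ is cofinal, fix $q\in Q_s$ and put $D_r=D^{j+1}(q,s,r)$ for $r\in S'$. By \eqref{EqRow}, each set occurring in row $s$ contains some $D_r$.

If column $t$ is cofinal, put $D_r=D^{j+m+2}(x_{\Lambda^{2\mu}t},\,r,\,\Lambda^\mu t)$ for $r\in S$. By Step 1 and \eqref{EqTriangle}, for every $q\in Q_r$,
\[D^{j+1}(q,r,\Lambda^{2\mu}t)\subseteq D_r\subseteq D^\mu(q,r,t).\]

In both cases $(D_r)$ is a decreasing \emph{$T$-definable} family indexed by a tail of $\cO$ or $\fm$, we have $c\in D_r[a]$, and the $\ell(D_r)$ are cofinal in $A^{<c}$. The boundary points of $D_r[a]$ are given by finitely many $A$-definable functions of $r$. One of them equals $\ell(D_r)$ for cofinally many $r$. By Remark \ref{RemFixed}, it is increasing around $\cO_A$ or $\fm_A$ and maps this cut to the cut of $c$.

\emph{Step 5: conclusion.}
Steps 3 and 4 apply symmetrically to right endpoints, and then give a decreasing function. Since $c\notin A$, they apply to at least one side. So the cut of $c$ is irrational, and they apply to both sides. Composing, we get a decreasing $A$-definable function which maps one of the cuts $\cO_A,\fm_A$ to one of these cuts. By Remark \ref{RemFixed}, the two cuts are different. But $\cO_A$ is a $T$-convex ring not containing $w$, and $1/x$ maps $\fm_A$ to a proper $T$-convex ring containing $w$. This contradicts Lemma \ref{LemRings}(1).
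\end{proof}

\subsubsection{Proof of Proposition \ref{PropContinuation}}

Let $(\Theta_u)$ be the family of parameters of $(X_u)$. The sets $Z_s$ of Lemma \ref{LemLocal} are $\cK$-definable, because any point of $Z_s$ defines $(X_u)_{u\in[\alpha,s]}$. So they form a chain. If $S$ is not $\cK$-definable, this chain has a common point by Lemma \ref{LemNested}(2), and we are done. Otherwise we may reparametrise, and assume that $S$ is standard.

\emph{Reduction to cuts.} It suffices to treat $n=1$. Indeed, that case shows that the first projections of the $\Theta_u$ form a $\cK$-definable family on a tail. A Skolem function then chooses a first coordinate $\theta_1(u)$. Repeating this with the fibres of $\Theta_u$ over $\theta_1(u)$, and so on, we get a $\cK$-definable section of $\Theta$ on a tail.

For $n=1$, the family is a Boolean combination of admissible families of cuts. So let $(C_u)$ be an admissible family of cuts. On a tail, the $C_u$ are all rational or all irrational. In the rational case, we may assume that they all have a supremum, and that either all or none contain it. By Lemmas \ref{LemLocal} and \ref{LemFunctions}, this supremum is a $T$-definable function of $u$ on a tail, as required.

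\emph{Irrational cuts.} Choose $S'\in\{\cO,\fm\}$ different from $S$. For each $u$, either $C_u$ or $-(K\setminus C_u)$ is equivalent to $S'$. It is then the image of $S'$ under a $T$-definable increasing homeomorphism of $K$. We use $|T|^+$-compactness, pass to a tail, and change signs if necessary. This gives one $T$-definable family $h(\theta,\cdot)$ of increasing homeomorphisms of $K$ such that each $C_u$ equals $h(\theta,S')$ for some $\theta$. Call such a $\theta$ \emph{exact at $u$}.

By Lemma \ref{LemLocal}, there are a $T$-definable $\theta(x,u)$ and $\alpha\in S$ such that
\[Z_s=\{x:\theta(x,u)\text{ is exact at }u\text{ for all }u\in[\alpha,s]\}\]
is a chain. Each restriction $(Z_s)_{s\in[\alpha,s_0]}$ is a $\cK$-definable family. Write $h(x,u,t)$ for $h(\theta(x,u),t)$, and take $Y$ as in Lemma \ref{LemMinimal}.

Let $b\in\bigcap_s(Z_s\cap Y)(\KK)$. No element of $K\langle b\rangle$ has end $S'$. So every element of $K\langle b\rangle\cap S'(\KK)$ lies below an element of $S'$. Fix $u\in S$ with $u\geq\alpha$, and $\theta$ in $K$ exact at $u$. Apply the last observation to $h(b,u,\cdot)^{-1}(y)$ for $y\in C_u$, and to $h(\theta,\cdot)^{-1}(h(b,u,t))$ for $t\in S'$. This gives
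\begin{equation}\label{EqLimit}
C_u=\{y\in K : y<h(b,u,t)\text{ for some }t\in S'\}.
\end{equation}

\emph{The case $S=K$.} Here $K\langle b\rangle$ realises only rational cuts. By Fact \ref{FactMS}, the $T$-type of $b$ over $K$ is definable. So \eqref{EqLimit} defines the family $(C_u)$ in $\cK$.

\emph{The case $\{S,S'\}=\{\cO,\fm\}$.} For $\alpha\leq u\leq s$ in $S$ and $t\in S'$, consider the cut
\[H_s(u,t)=\{y : y<h(x,u,t)\text{ for all }x\in Z_s\cap Y\}.\]
It is bounded in $C_u$ and increases with $s$ and $t$. Every $y\in C_u$ lies in some $H_s(u,t)$, since otherwise saturation gives a tuple $b$ violating \eqref{EqLimit}.

Fix $u$, and $\theta$ exact at $u$. For each $t'\in S'$, the relation $h(\theta,t')\in\bigcup_tH_s(u,t)$ holds for large $s$. By Lemma \ref{LemOrth}(1), $\bigcup_tH_s(u,t)=C_u$ for large $s$. By Lemma \ref{LemOrth}(2), there is a modulus $\Lambda_0$ such that, for large $u$, this equality holds with $s=\Lambda_0u$. Put $H(u,t)=H_{\Lambda_0u}(u,t)$. For large $u$, these cuts are bounded in $C_u$ and have union $C_u$. They form a $\cK$-definable family when $u$ is restricted to an interval $[\alpha,s]$.

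Say that $\theta$ is \emph{$(\Lambda,\tau)$-adapted at $u$} if
\[h(\theta,t)\in H(u,\Lambda t)\quad\text{and}\quad h(\theta,\Lambda t)\notin H(u,t)\qquad\text{for all }t\in S'\text{ with }t\geq\tau.\]
This property persists when $\Lambda$ or $\tau$ is increased, and for large $u$ it implies exactness. Conversely, by Lemma \ref{LemOrth}(2), an exact $\theta$ is $(\Lambda,\tau)$-adapted for some modulus $\Lambda$ and some positive $\tau\in S'$. There are at most $|T|$ moduli. So by $|T|^+$-compactness, there is one $\Lambda$ such that each large $u$ has a $(\Lambda,\tau)$-adapted parameter for some $\tau$. By Lemma \ref{LemOrth}(1), one $\tau$ serves for all large $u$.

Apply Lemma \ref{LemLocal} to the $(\Lambda,\tau)$-adapted parameters. We get a new function $\theta(x,u)$, a new $\alpha$, which we take large, and a chain
\[Q_s=\{x:\theta(x,u)\text{ is }(\Lambda,\tau)\text{-adapted at }u\text{ for all }u\in[\alpha,s]\}.\]
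Again write $h(x,u,t)=h(\theta(x,u),t)$. Let $x,x'\in Q_s$, $u\in[\alpha,s]$, and $t\in S'$ with $t\geq\tau$. The cut $H(u,\Lambda t)$ contains $h(x,u,t)$ and does not contain $h(x',u,\Lambda^2t)$. So Lemma \ref{LemGlue} applies with the modulus $\Lambda^2$, and gives $a\in K\langle w\rangle^m$.

For $u\in S$ with $u\geq\alpha$, compare $a$ with some $q\in Q_u$. As $t$ runs through $S'$, the values $h(a,u,t)$ and $h(q,u,t)$ are mutually cofinal. Hence
\[C_u=\{y\in K: y<h(a,u,t)\text{ for some }t\in S'\}.\]
Traces of $T$-definable sets of $K\langle w\rangle$ are $\cK$-definable, so this defines the family in $\cK$. \qed

\subsection{Power bounded theories}\label{SubPower}

In this subsection $T$ is power bounded.

\subsubsection{Separatedness}

An expansion of $\cK$ is \emph{definably spherically complete} if every definable nest of closed balls has non-empty intersection. So $\cL/\cK$ is $T$-separated when $\cK_{\cL}$ is definably spherically complete. The structure $\cK$ itself always has this property \cite{Fre}.

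Let $\pi$ be one of the two increasing maps $\res:\cO\to k$ and $-v:K^{>0}\to\Gamma$, and let $R$ be its target. By Fact \ref{FactConvex}, $R$ is o-minimal. An end $S$ of $K$ is \emph{normal} if, for one of these maps, some tail of $S$ is the preimage of a tail of an end $\bar S$ of $R$.

\begin{lemma}\label{LemCof}
Let $\cK'$ be a $|T|^+$-compact, definably spherically complete expansion of $\cK$ by external sets. Then every $\cK'$-definable end is equivalent to a normal one, and \textup{(Cof)} holds.
\end{lemma}

\begin{proof}
Let $S$ be a $\cK'$-definable end. The closed balls meeting both $S$ and its complement form a definable nest. After a translation, they all contain $0$. If $v$ is not constant on any tail of $S$, then $S$ or its image under $-1/x$ is normal. Otherwise, rescale so that $v=0$ on a tail. If $\res$ is not constant on any tail, then $S$ is normal. In the remaining case, a tail of $S$ lies in $b+\fm$ for some unit $b$. Any two points of $b+\fm$ lie in a closed ball avoiding $0$, so $b+\fm\subseteq S$. Then $S$ is a translate of the normal end $\fm$.

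Now let $S$, $C$ and $(C_s)$ be as in (Cof). We may assume that $S$ and $C$ are normal, with maps $\pi_S,\pi_C$ and images $\bar S,\bar C$. By Lemma \ref{LemLocal}, there is a large $\alpha\in S$ such that the family is $\cK$-definable on each $[\alpha,s]$. For large $\sigma\in\bar S$, put
\[\lambda(\sigma)=\sup\{\pi_C(y): y\in C_s\cap\operatorname{dom}\pi_C\text{ for some }s\geq\alpha\text{ with }\pi_S(s)\leq\sigma\}.\]
The set on the right is non-empty, $\cK$-definable and bounded in $\bar C$, so the supremum exists. The function $\lambda$ is increasing and cofinal in $\bar C$. Its restrictions to closed intervals are $\cK$-definable, and uniformly so by $|T|^+$-compactness.

If $\pi_S\neq\pi_C$, Fact \ref{FactConvex}(4) and compactness bound the number of values of these restrictions. Then $\lambda$ has finite image, which is impossible. So $\pi_S=\pi_C=\pi$, and the restrictions are uniformly definable in $R$. By Lemma \ref{LemFunctions}, $\lambda$ agrees on a tail with a function definable in $R$. By Fact \ref{FactConvex}(2), there is a $T$-definable $f$ with $\pi(f(s))=\lambda(\pi(s))$ for large $s\in S$. On a tail of $S$ it is continuous and monotone, and its values are cofinal in $C$. So $S$ and $C$ are equivalent.
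\end{proof}

\subsubsection{Reduction to $\Gamma$ and $k$}

\begin{theorem}\label{ThmTransfer}
Assume that $T$ is power bounded, and let $\cK\preceq\cL$ be models of $\Tc$. The following are equivalent:
\begin{enumerate}
\item $\cK$ is stably embedded in $\cL$;
\item $\cK$ is uniformly stably embedded in $\cL$;
\item $\cL/\cK$ is $T$-separated, $k_K$ is stably embedded in $k_L$, and $\Gamma_K$ is stably embedded in $\Gamma_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1\Rightarrow3)$ The structures $\cK_{\cL}$ and $\cK$ have the same definable sets, so the extension is $T$-separated. A cut of $k_K$ or $\Gamma_K$ realised in $k_L$ or $\Gamma_L$ is $\cK$-definable, hence rational. Apply Fact \ref{FactMS}.

$(3\Rightarrow1)$ By Fact \ref{FactMS}, condition (3) is expressed by a set of sentences in the language of pairs. Stable embeddedness passes from a pair to its elementary substructures. So we may assume that the pair is $|T|^+$-saturated. Then Lemma \ref{LemCof} and Proposition \ref{PropContinuation} apply to $\cK'=\cK_{\cL}$.

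Let $N=L\langle e\rangle$, where $e$ realises the cut given by the valuation ring of $\cL$. The $\cL$-definable sets are the traces on $L$ of the $T$-definable sets of $N$. We show, by induction on the length of a tuple from $N$, that $T$-formulas over $K$ and this tuple have $\cK$-definable traces on $K$.

Assume this for $a$, and let $c\in N\setminus K\langle a\rangle$. By cell decomposition, it suffices to show that
\[X=\{x\in K^n : f(x,a)<c\}\]
is $\cK$-definable for every function $f$ which is $T$-definable over $K$. We do so by induction on $n$, the case $n=0$ being trivial. The linear preorder $x\preccurlyeq x'\Leftrightarrow f(x,a)\leq f(x',a)$ is $\cK$-definable, and $X$ is an initial segment of it. Suppose that $X$ is not $\cK$-definable.

Put $X_u=\{x\in X:x_1=u\}$. By induction each $X_u$ is $\cK$-definable, so none is cofinal in $X$. Thus the sets $U_p=\{x_1: x\in X,\ p\preccurlyeq x\}$, for $p\in X$, have empty intersection. By Lemma \ref{LemLimit}, after a possible change of sign of $x_1$, there is a $\cK'$-definable end $S$ such that every $U_p$ contains a tail of $S$.

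By Proposition \ref{PropContinuation}, there are $\alpha\in S$ and a $\cK$-definable family $(X'_u)$ with $X'_u=X_u$ for all $u\in S$ with $u\geq\alpha$. Let $E_u$ be the initial segment of $(K^n,\preccurlyeq)$ generated by $\bigcup_{\alpha\leq u'\leq u}X'_{u'}$. This is an increasing $\cK$-definable family, and $X=\bigcup_{u\in S}E_u$. Since $X$ is not $\cK$-definable, neither is $S$, and $E_u\subsetneq X$ for all $u\in S$.

Reparametrising the family $(E_u)$, we may assume that $S$ is normal, with map $\pi$ onto $R$. The cut $\bar S$ is irrational, because $S$ is not $\cK$-definable. Choose an interval $J=[\alpha,\beta]$ around the cut $S$ and inside the domain of $\pi$, increasing $\alpha$ if necessary. For $x\notin E_\alpha$, put
\[\lambda(x)=\sup\{\pi(u): u\in J,\ x\notin E_u\}\in R.\]
This function is $\cK$-definable. We have $x\in X$ if and only if $\lambda(x)\in\bar S$, and $\lambda(X\setminus E_\alpha)$ is cofinal in $\bar S$. By o-minimality of $R$, the image of $\lambda$ contains an interval around $\bar S$.

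Shrink $J$ accordingly. By Fact \ref{FactConvex}(2), there is a $\cK$-definable curve $\gamma:J\to K^n$ with $\lambda(\gamma(u))=\pi(u)$. As $S$ is not $\cK$-definable, we may shrink $J$ again so that $\gamma$ is $T$-definable. For $u\in J$ we now have
\[u\in S\iff f(\gamma(u),a)<c.\]
By o-minimality of $N$, some $g\in N$ realises the cut $S$. The set $\{u\in J(L):u<g\}$ is $\cL$-definable, so its image under $\pi$ has a supremum in $k_L$ or $\Gamma_L$. This supremum realises the irrational cut $\bar S$, contrary to (3).

Finally, (1) defines an elementary class of pairs, since it is equivalent to (3). So (1) implies (2) by compactness, and the converse is trivial.
\end{proof}

\subsubsection{Applications}

\begin{corollary}
Let $\cK\models\Tc$ be spherically complete, with $T$ power bounded. Then $\cK$ is stably embedded in $\cL\succeq\cK$ if and only if $k_L$ and $\Gamma_L$ realise no irrational cuts of $k_K$ and $\Gamma_K$. \qed
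\end{corollary}

\begin{corollary}
Let $\cK\models\Tc$, with $T$ power bounded. The following are equivalent:
\begin{enumerate}
\item all types over $\cK$ are definable;
\item all $1$-types over $\cK$ are definable;
\item $\cK$ is spherically complete, $k\cong\RR$ as an ordered field, and $\Gamma\cong\RR$ as an ordered group.
\end{enumerate}
\end{corollary}

\begin{proof}
Only $(2\Rightarrow3)$ remains. Under (2), every cut of $K$ is definable, so all cuts of $k$ and $\Gamma$ are rational. A nest of balls with empty intersection would determine a cut. The closed balls meeting both sides of it would then form a definable nest with empty intersection.
\end{proof}

\begin{examples}
\begin{enumerate}
\item For non-trivial divisible $\Gamma$, the Hahn field $\RR((\Gamma))$ is a model of the theory of $\RR$ with restricted analytic functions \cite{DMM}, and its natural valuation ring is $T$-convex. With this structure, it is stably embedded in $\RR((\Gamma'))$, for divisible $\Gamma'\supseteq\Gamma$, exactly when $\Gamma'$ realises no irrational cut of $\Gamma$. The field $\RR((\RR))$ is uniformly stably embedded in all its elementary extensions.
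\item Let $T$ be the theory of any polynomially bounded o-minimal expansion of the real field. Then $\Tc$ has a model over which all types are definable. Indeed, adjoining elements of new value to $\RR$ one at a time gives a model with residue field and value group $\RR$ \cite[Section 5]{vdD}. This model has a spherically complete immediate elementary extension \cite{Kap}.
\end{enumerate}
\end{examples}

\subsection{Arbitrary o-minimal theories}\label{SubGeneral}

\begin{theorem}\label{ThmGeneral}
Let $T$ be arbitrary, let $\cK\models\Tc$, and let $\cK'$ be an expansion of $\cK$ by externally definable sets. Suppose that every $\cK'$-definable family of subsets of $K$ is contained in a $\cK$-definable family. Then every $\cK'$-definable subset of every $K^n$ is $\cK$-definable. In particular, $\cK$ is stably embedded in $\cL$ if and only if $\cK_{\cL}$ satisfies this hypothesis.
\end{theorem}

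\begin{proof}
Choose $N\succeq K$ in which the relations of $\cK'$ are defined, and pass to a $|T|^+$-saturated elementary extension of the pair $(N,K)$. The hypothesis goes up and the conclusion comes down. So we may assume that $\cK'$ is $|T|^+$-compact.

Let $S$, $C$ and $(C_s)$ be as in (Cof). Both ends are $\cK$-definable, so we may assume that they are standard. The relation $t\notin C_s$ holds for each $s$ and all large $t\in C$. It fails for each $t\in C$ and all large $s$. By Lemma \ref{LemOrth}(1), $S=C$. So (Cof) holds.

We now use induction on $n$. Let $X\subseteq K\times K^n$ be $\cK'$-definable. By induction, its fibres form an admissible family $(X_u)_{u\in K}$. We claim that every complete $1$-type $p$ over $\cK'$ contains a set on which this family agrees with a $\cK$-definable one.

This is clear if $p$ is realised. Suppose that $p$ is not realised and that its cut is $\cK'$-definable. Then, up to sign, $p$ contains all tails of a $\cK'$-definable end, and Proposition \ref{PropContinuation} applies. Finally, suppose that the cut $S$ of $p$ is not $\cK'$-definable. Apply Lemma \ref{LemLocal} to $S$ and the family of parameters. The set $\{s:Z_s\neq\emptyset\}$ is a $\cK'$-definable cut containing $S$, so it contains some $s>S$. The family is $\cK$-definable on $[\alpha,s]$, and this interval belongs to $p$.

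By compactness of the type space, finitely many such sets cover $K$. They are $\cK$-definable by hypothesis, and hence so is $X$.
\end{proof}

\begin{question}
Suppose that $T$ is not power bounded, that $\cL/\cK$ is $T$-separated, and that all $1$-types over $\cK$ realised in $\cL$ are definable. Is $\cK$ stably embedded in $\cL$? Our proof of Lemma \ref{LemCof} does not apply in this case.
\end{question}

\subsection{Axiomatisability and spaces of definable types}\label{SubPairs}

The \emph{$\varphi$-definition} of a definable type $p(x)$ is the set $\{b:\varphi(x,b)\in p\}$. Definable types are \emph{uniformly definable} if, for each $\varphi$, all $\varphi$-definitions are given by instances of one formula. Their canonical parameters then make the space of definable types into a pro-definable set \cite{HL,CY}. This set is \emph{strict} if its projection to any finite set of formulas is definable.

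\begin{theorem}\label{ThmStrict}
Assume that $T$ is power bounded. Then the stably embedded pairs of models of $\Tc$ form an elementary class, definable types are uniformly definable, and the space of definable types on any definable subset of $K^m$ is strict pro-definable.
\end{theorem}

\begin{proof}
The class is axiomatised by condition (3) of Theorem \ref{ThmTransfer}.

By a \emph{family of types} we mean a $\emptyset$-definable set $Z$ together with a complete type $p_z(x)$ for each $z\in Z$, in any model. We require the relation $\varphi(x,b)\in p_z$ to be $\emptyset$-definable in $(b,z)$ for each $\varphi$. We claim that for every definable type $p(x)$ over $\cK$ and every finite set $\Delta$ of formulas, $p$ agrees on $\Delta$ with some $p_z$, for some family and some $z\in Z(K)$. We argue by induction on the length of $x=(x',x_m)$, using a standard way of building definable types one variable at a time (compare \cite{SS}).

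By weak o-minimality, there is a $\emptyset$-definable family of cuts $J(x',b)$ such that each instance of $\Delta$ is a Boolean combination of conditions $x_m\in J(x',b)$. The set
\[I=\{b : p\vdash x_m\notin J(x',b)\}\]
is defined by a formula $\chi(b,z')$. By induction, take $p_z(x')$ agreeing with $p$ on the formulas $J(x',b)\subseteq J(x',b')$, $J(x',b)=\emptyset$ and $J(x',b)=K$.

Extend $p_z$ by placing $x_m$ just above the cuts indexed by $I$. That is, for every cut $J'(x')$ definable from $x'$ and parameters, declare $x_m\notin J'(x')$ exactly when $p_z$ says that $J'(x')$ is empty or, for some $b\in I$, is contained in $J(x',b)$. This is consistent whenever $p_z\vdash J(x',b)\neq K$ for all $b\in I$, which is a definable condition on $(z,z')$. By weak o-minimality the resulting type is complete, and it is definable uniformly in $(z,z')$. For our choice of $(z,z')$, it contains $x_m\notin J(x',b)$ exactly when $b\in I$. So it agrees with $p$ on $\Delta$, which proves the claim.

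Now fix $\Delta$, and consider stably embedded pairs $\cK\preceq\cL$ with a distinguished tuple $a\in L^m$. Every definable type arises in this way. For a given family, it is a first order property that the type of $a$ over $\cK$ agrees on $\Delta$ with some $p_z$, $z\in Z(K)$. By the claim and compactness, finitely many families suffice for all such pairs.

So the $\Delta$-definitions of definable types are exactly those of the members of finitely many families. They are therefore uniform, and their canonical parameters form a definable set. For types on a given definable set, include its defining formula in $\Delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} Y. Baisalov and B. Poizat, Paires de structures o-minimales, \emph{J. Symbolic Logic} 63 (1998).

\bibitem{CS} A. Chernikov and P. Simon, Externally definable sets and dependent pairs, \emph{Israel J. Math.} 194 (2013).

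\bibitem{CD} P. Cubides Kovacsics and F. Delon, Definable types in algebraically closed valued fields, \emph{Math. Log. Q.} 62 (2016).

\bibitem{CHY} P. Cubides Kovacsics, M. Hils and J. Ye, Beautiful pairs, \emph{J. Reine Angew. Math.} 833 (2026).

\bibitem{CY} P. Cubides Kovacsics and J. Ye, Pro-definability of spaces of definable types, \emph{Proc. Amer. Math. Soc. Ser. B} 8 (2021).

\bibitem{vdD} L. van den Dries, $T$-convexity and tame extensions II, \emph{J. Symbolic Logic} 62 (1997).

\bibitem{DL} L. van den Dries and A. Lewenberg, $T$-convexity and tame extensions, \emph{J. Symbolic Logic} 60 (1995).

\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, The elementary theory of restricted analytic fields with exponentiation, \emph{Ann. of Math.} 140 (1994).

\bibitem{EHM} C. Ealy, D. Haskell and J. Ma\v{r}\'ikov\'a, Residue field domination in real closed valued fields, \emph{Notre Dame J. Form. Log.} 60 (2019).

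\bibitem{Fre} P. Freni, $T$-convexly valued o-minimal fields are definably spherically complete, arXiv:2411.16706.

\bibitem{HL} E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Studies 192, Princeton University Press, 2016.

\bibitem{Kap} E. Kaplan, $T$-convex $T$-differential fields and their immediate extensions, arXiv:2104.10802.

\bibitem{MS} D. Marker and C. Steinhorn, Definable types in o-minimal theories, \emph{J. Symbolic Logic} 59 (1994).

\bibitem{She04} S. Shelah, Quite complete real closed fields, \emph{Israel J. Math.} 142 (2004).

\bibitem{She09} S. Shelah, Dependent first order theories, continued, \emph{Israel J. Math.} 173 (2009).

\bibitem{SS} P. Simon and S. Starchenko, On forking and definability of types in some dp-minimal theories, \emph{J. Symbolic Logic} 79 (2014).

\bibitem{Tou} P. Touchard, Stably embedded submodels of Henselian valued fields, arXiv:2005.02363.

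\bibitem{Tre} M. Tressl, Valuation theoretic content of the Marker--Steinhorn theorem, \emph{J. Symbolic Logic} 69 (2004).

\bibitem{Wal} E. Walsberg, The Marker--Steinhorn theorem via definable linear orders, \emph{Notre Dame J. Form. Log.} 60 (2019).

\end{thebibliography}

\end{document}
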